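\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{algorithm}[lemma]{Algorithm}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\Bbbk}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\lt}{lt}

\begin{document}

\title[Buchberger's algorithm over valued fields]
{A short proof of Buchberger's algorithm over valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a homogeneous ideal in a polynomial ring over a valued field.
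Chan and Maclagan showed that division with remainder and Buchberger's
algorithm remain available when leading terms depend on the valuations
of the coefficients.  We give a short, self-contained proof in the same
generality.  Division becomes the solution of one square linear system,
and Buchberger's criterion follows by taking the largest element of a
finite set.
\end{abstract}

\maketitle

\section{Introduction}

The initial ideals used in tropical geometry are defined by comparing
terms through both their exponents and the valuations of their
coefficients.  This comparison is not a well-ordering.  Long division
can therefore run forever, and the induction behind the usual proof of
Buchberger's criterion is not available.

Chan and Maclagan~\cite{CM} overcame both difficulties for homogeneous
polynomials.  Their main result is that a strong normal form can be
computed in finitely many steps, and that Buchberger's algorithm then
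terminates with a Gr\"obner basis.  For the first part they adapt Mora's
tangent cone algorithm, using a new \'ecart function and six loop
invariants.  For the second they prove that an element of the ideal has
an optimal expression in terms of the generators
\cite[Lemma 2.10]{CM}.  They then minimize the number of extreme
summands in such an expression, and rewrite it to reach a contradiction.

In Section~\ref{s:theory} we state this result as
Theorem~\ref{t:main} and prove it without any of these devices.  In each
degree we choose, for every monomial $m$, one polynomial $b_m$ with
leading monomial $m$.  These form a basis, and to divide is to take
coordinates in it (Algorithm~\ref{a:normal}).  Buchberger's criterion
amounts to saying that those $b_m$ that come from the generators span
the ideal in that degree.  We prove this by testing against a linear
functional (Lemma~\ref{l:span}).  The functional normalizes the
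coefficients, which leaves only finitely many polynomials to compare.
The proof is complete in Section~\ref{s:theory}, and uses only linear
algebra and the fact that a polynomial ring is Noetherian.
Sections~\ref{s:complexity} and~\ref{s:implementation} contain brief
complements.  We do not revisit the bounds and examples of
\cite[\S\S 3, 5]{CM}.

The use of linear algebra degree by degree goes back to
Lazard~\cite{Lazard}, and was brought to this setting by
Vaccon~\cite{Vaccon}.  His row reduction, with pivots chosen by
valuation, gives a Gr\"obner basis up to a prescribed degree, so it needs
a separate degree bound in order to stop.  Closest to our normal form is
\cite[Lemma 5.8]{VY}, where quotients with respect to a partial
signature Gr\"obner basis are read from a Macaulay matrix.  The $S$-pair
criteria in that line of work, \cite[Theorem 5.3]{VY} and
\cite[Theorem 4.2]{VVY}, still rest on \cite[Lemma 2.10]{CM} and on
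rewriting.  For discrete valuations there are also approaches through
standard bases over power series rings~\cite{MR} and through Tate
algebras~\cite{CVV}.

The plan of choosing one multiple of a generator for each monomial, and
showing that the chosen multiples span the ideal, is that of Schreyer's
proof of the classical criterion; see \cite[\S 1]{BS}.  There the
spanning comes from a second division, in a free module, which needs a
well-ordering.  The replacement of that step by the proof of
Lemma~\ref{l:span} is the main contribution of this note.  It is modeled
on the familiar proof that a diagonally dominant matrix is
invertible~\cite{Taussky}.

\section{Gr\"obner Theory}
\label{s:theory}

Throughout, $K$ is a field with a valuation
$\val \colon K \to \mathbb R \cup \{\infty\}$, value group $\Gamma$, and
residue field $\K$.  A bar denotes passage to $\K$.  As in~\cite{CM} we
fix a homomorphism $\gamma \mapsto t^\gamma$ from $\Gamma$ to $K^*$ with
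$\val(t^\gamma)=\gamma$.  The valuation need not be discrete, nor the
field complete.  We write $S=K[x_1,\dots,x_n]$, and $S_d$ for its part
of degree $d$.  We also fix an arbitrary $w \in \mathbb R^n$ and an
ordinary term order $\prec$.

A \emph{term} is a polynomial $cx^u$ with $c \in K^*$, and its
\emph{weight} is $\val(c)+w\cdot u$.  The weight of a nonzero
$f=\sum c_ux^u$ is the least weight $W$ of its terms, and its initial
form is
\[
\inn_w(f)=\sum_{u \,:\, w\cdot u-W \in \Gamma}
\overline{t^{\,w\cdot u-W}c_u}\; x^u \in \K[x_1,\dots,x_n].
\]
Only the terms of weight $W$ contribute to this sum.  We have
$\inn_w(\tau f)=\inn_w(\tau)\inn_w(f)$ for every term $\tau$.  For fixed
$W$ the formula is additive in the coefficients.  Hence if $f=\sum f_j$
has weight $W$ and every $f_j$ has weight at least $W$, then
\begin{equation}\label{e:add}
\inn_w(f)=\sum_{f_j \text{ of weight } W}\inn_w(f_j).
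\end{equation}

For a homogeneous ideal $I\subseteq S$, let $\inn_w(I)$ be the ideal
generated by the initial forms of its nonzero elements.  A
\emph{Gr\"obner basis} of $I$ is a finite subset of $I$ whose initial
forms generate $\inn_w(I)$.  Applying \eqref{e:add} to homogeneous
components, and using $x^v\inn_w(f)=\inn_w(x^vf)$, we see that
$\inn_w(I)$ is homogeneous and that $\inn_w(I)_d$ is spanned by the
initial forms of the nonzero elements of $I_d$.

We compare polynomials as in \cite[Definition 2.3]{CM}.  Note that the
leading term is the \emph{smallest} one.

\begin{definition}\label{d:order}
Order $\mathbb R\times\mathbb N^n$ by declaring $(\alpha,u)<(\beta,v)$
if $\alpha<\beta$, or if $\alpha=\beta$ and $x^u\succ x^v$.  This is a
total order compatible with addition.  For a term put
$\nu(cx^u)=(\val(c)+w\cdot u,\,u)$.  The \emph{leading term} $\lt(f)$ of
$f\neq0$ is its term with least $\nu$.  It has coefficient $\lc(f)$ and
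monomial $\lm(f)$, so $\lm(f)$ is the $\prec$-leading monomial of
$\inn_w(f)$.  Set $\nu(f)=\nu(\lt(f))$ and $\nu(0)=\infty$.  We write
$f>g$ for $\nu(f)>\nu(g)$, and $f\geq g$ for $\nu(f)\geq\nu(g)$.
\end{definition}

This order obeys three rules.
\begin{enumerate}
\item[(a)] For a term $\tau$ we have $\lt(\tau f)=\tau\lt(f)$ and
$\nu(\tau f)=\nu(\tau)+\nu(f)$.  In particular $cf\geq f$ when $c \in K$
and $\val(c)\geq0$.
\item[(b)] $\nu(f+g)\geq\min(\nu(f),\nu(g))$, with equality if
$\nu(f)\neq\nu(g)$.
\item[(c)] If $\lt(f)=\lt(g)$, then $f-g>f$.
\end{enumerate}
Rule (a) is immediate.  The inequality in (b) is the ultrametric
inequality, applied to each coefficient.  When $g>f$, applying it also
to $f=(f+g)-g$ gives equality.  For (c), apply (b) to $f-\lt(f)$ and
$\lt(g)-g$.

Here is the result of Chan and Maclagan, which consists of the output
specifications of \cite[Algorithms 2.4 and 2.9]{CM}.

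\begin{theorem}\label{t:main}
\leavevmode
\begin{enumerate}
\item There is an algorithm that, given a homogeneous $f \in S$ and a set
$\G=\{g_1,\dots,g_s\}$ of nonzero homogeneous polynomials, finds
homogeneous $h_1,\dots,h_s,r \in S$ with
\[
f=\sum_{i=1}^s h_ig_i+r,\qquad h_ig_i\geq f,\qquad r\geq f,
\]
such that no term of $r$ is divisible by any $\lm(g_i)$.  Any such $r$
is called a \emph{normal form} of $f$ with respect to $\G$.
\item Buchberger's algorithm (Algorithm~\ref{a:buchberger}), started
from homogeneous generators of an ideal $I$ and run with any choice of
normal forms, terminates.  Its output $\G$ is a Gr\"obner basis of $I$,
and $\inn_\prec(\inn_w(I))=\langle \lm(g) : g\in\G\rangle$.
\end{enumerate}
\end{theorem}

Both parts use the following standard property of valuations.

\begin{lemma}\label{l:distinct}
Let $p_1,\dots,p_k$ be nonzero polynomials with distinct leading
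monomials.  Then they are linearly independent, and if $f=\sum c_jp_j$
with $c_j\in K$, then $c_jp_j\geq f$ for all $j$.
\end{lemma}

\begin{proof}
The values $\nu(c_jp_j)$ with $c_j\neq0$ are distinct, as their second
coordinates are.  By (b), $\nu(f)=\min_j\nu(c_jp_j)$.  In particular
$f\neq0$ unless all the $c_j$ vanish.
\end{proof}

Given $\G$, we write $M_d$ for the set of monomials of degree $d$ that
are divisible by $\lm(g)$ for some $g\in\G$.

\begin{algorithm}\label{a:normal}
\leavevmode

\noindent{\bf Input:} A polynomial $f\in S_d$ and a set
$\G=\{g_1,\dots,g_s\}$ of nonzero homogeneous polynomials.

\noindent{\bf Output:} Polynomials $h_1,\dots,h_s,r$ as in
Theorem~\ref{t:main}(1).

\begin{enumerate}
\item For each $m\in M_d$ choose $i=i(m)$ such that $\lm(g_i)$ divides
$m$, and set $b_m=(m/\lm(g_i))\,g_i$.  For every other monomial $m$ of
degree $d$ set $b_m=m$.
\item Solve the linear system $f=\sum_m c_mb_m$ for $c_m\in K$.
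\item Return $h_i=\sum_{i(m)=i}c_m\,m/\lm(g_i)$ and
$r=\sum_{m\notin M_d}c_m\,m$.
\end{enumerate}
\end{algorithm}

\begin{example}
Give $\mathbb Q$ the $2$-adic valuation, and take $w=0$ and
$\G=\{x-2y,\ y-2z,\ z-2x\}$.  Long division of $x$ produces
$2y,4z,8x,\dots$ without end \cite[Example 2.2]{CM}.  Here $b_x,b_y,b_z$
are the three elements of $\G$, and step (2) gives
$x=-\frac17(b_x+2b_y+4b_z)$, so $r=0$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
By (a) we have $\lm(b_m)=m$, so the $b_m$ are linearly independent by
Lemma~\ref{l:distinct}.  There are $\dim S_d$ of them, so they form a
basis of $S_d$.  The system in step (2) thus has a unique solution,
which Gaussian elimination finds.  The same lemma gives $c_mb_m\geq f$
for all $m$.  Each $h_ig_i$, and also $r$, is a sum of some of the
$c_mb_m$, and so is $\geq f$ by (b).  The remaining requirements hold by
construction.
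\end{proof}

We turn to Buchberger's algorithm.  For nonzero $g,g' \in S$ with
$L=\lcm(\lm(g),\lm(g'))$, put
\[
S(g,g')=\lc(g')\frac{L}{\lm(g)}\,g-\lc(g)\frac{L}{\lm(g')}\,g'.
\]

\begin{algorithm}\label{a:buchberger}
\leavevmode

\noindent{\bf Input:} A finite set $\G$ of nonzero homogeneous
generators of an ideal $I$.

\noindent{\bf Output:} A Gr\"obner basis of $I$ as in
Theorem~\ref{t:main}(2).

\begin{enumerate}
\item While some pair $g,g'\in\G$ has not been treated, treat it by
computing a normal form $r$ of $S(g,g')$ with respect to $\G$, and
adjoining $r$ to $\G$ if $r\neq0$.
\item Return $\G$.
\end{enumerate}
\end{algorithm}

By a \emph{multiple} we shall mean a product $\tau g$ of a term $\tau$
and an element $g\in\G$.  The hypothesis of the next lemma is the
analogue of Bergman's resolvability relative to an
order~\cite{Bergman}.

\begin{lemma}\label{l:span}
Let $\G$ be a finite set of nonzero homogeneous generators of $I$.
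Suppose that
\begin{itemize}
\item[$(*)$] whenever two multiples $p,q$ have the same leading term,
$p-q$ is a (possibly empty) sum of multiples $p_j>p$.
\end{itemize}
Then for every $d$ the polynomials $b_m$ with $m\in M_d$, chosen as in
Algorithm~\ref{a:normal}, span $I_d$.
\end{lemma}

\begin{proof}
These polynomials lie in $I_d$.  If they do not span it, some nonzero
linear map $\lambda\colon I_d\to K$ vanishes on all of them.  Let $P$ be
the set of multiples $p$ of degree $d$ with $\lambda(p)=1$.  Its
elements are the polynomials $x^vg/\lambda(x^vg)$, where $g \in \G$,
$\deg(x^vg)=d$, and $\lambda(x^vg)\neq0$.  So $P$ is finite, and it is
nonempty because the $x^vg$ of degree $d$ span $I_d$.

Choose $p\in P$ with $\nu(p)$ largest.  Then $m=\lm(p)$ lies in $M_d$.
Rescale $b_m$ to a multiple $q$ with $\lt(q)=\lt(p)$.  By $(*)$ we can
write $p-q=\sum p_j$ with multiples $p_j>p$, and by homogeneity we may
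discard those not of degree $d$.  As $\lambda(q)=0$, we obtain
\[
1=\sum_j\lambda(p_j),
\]
so $\val(\lambda(p_j))\leq0$ for some $j$.  Then $p_j/\lambda(p_j)$ lies
in $P$, and (a) gives $p_j/\lambda(p_j)\geq p_j>p$.  This contradicts
the choice of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
Every adjoined $r$ is a homogeneous element of $I$, and it strictly
enlarges the ideal $\langle\lm(g):g\in\G\rangle$.  Since $S$ is
Noetherian, only finitely many elements are adjoined, and the algorithm
stops.  Let $\G=\{g_1,\dots,g_s\}$ now denote its output.

We check $(*)$.  For all $g,g'\in\G$ we have $S(g,g')=\sum h_ig_i$ with
$h_ig_i\geq S(g,g')$, because a nonzero normal form has itself become
one of the $g_i$.  As $\tau$ runs over the terms of $h_i$, the multiples
$\tau g_i$ have distinct leading monomials, so $\tau g_i\geq h_ig_i$ by
Lemma~\ref{l:distinct}.  Thus $S(g,g')$ is a sum of multiples that are
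$\geq S(g,g')$.  Now let $p$ and $q$ be multiples of $g$ and $g'$ with
the same leading term.  Then $L=\lcm(\lm(g),\lm(g'))$ divides $\lm(p)$,
and
\[
p-q=\frac{\lt(p)}{\lc(g)\lc(g')L}\;S(g,g').
\]
By (a), $p-q$ is a sum of multiples that are $\geq p-q$, and $p-q>p$
by~(c).  This proves $(*)$.

By Lemmas~\ref{l:span} and~\ref{l:distinct}, every nonzero $f\in I_d$
can be written $f=\sum_{m\in M_d}c_mb_m$ with $c_mb_m\geq f$.  By
\eqref{e:add}, $\inn_w(f)$ is then a $\K$-linear combination of the
forms $\inn_w(b_m)$ with $m\in M_d$.  These forms therefore span
$\inn_w(I)_d$.  Each is a monomial times some $\inn_w(g_i)$, so $\G$ is
a Gr\"obner basis.  Their $\prec$-leading monomials are the distinct
elements of $M_d$, so $M_d$ is exactly the set of $\prec$-leading
monomials of nonzero elements of $\inn_w(I)_d$.  As this holds for all
$d$, we get $\inn_\prec(\inn_w(I))=\langle\lm(g):g\in\G\rangle$.
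\end{proof}

The usual consequences, also noted in \cite[\S 2]{CM}, can be read off
from the proof.

\begin{enumerate}
\item The ideals $I$ and $\inn_w(I)$ have the same Hilbert function,
since $I_d$ and $\inn_w(I)_d$ both have bases indexed by $M_d$.
\item There is a unique reduced Gr\"obner basis.  It consists of the
polynomials $m-r_m$, where $m$ is a minimal generator of
$\inn_\prec(\inn_w(I))$ and $r_m$ is a normal form of $m$ with respect
to $\G$.  Indeed $r_m\geq m$ and $m$ does not occur in $r_m$, so
$\lt(m-r_m)=m$.  Uniqueness holds because every nonzero element of $I_d$
involves a monomial of $M_d$.
\item The output $\G$ remains a Gr\"obner basis over any valued
extension of $K$, since a run of Algorithm~\ref{a:buchberger} over $K$
is also a run over the larger field.
\end{enumerate}

\section{Complexity}
\label{s:complexity}

Let $N=\dim S_d=\binom{n+d-1}{d}$.  Algorithm~\ref{a:normal} takes
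$O(N^3)$ operations in $K$.  The valuation is consulted only to find the
monomials $\lm(g_i)$, and any nonzero pivots may be used in the
elimination.  Over $\mathbb Q$ the size of the output is also easy to
bound.

\begin{proposition}
Let $K=\mathbb Q$.  Suppose that $f,g_1,\dots,g_s$ have integer
coefficient vectors of Euclidean length at most $C$, where $C\geq1$.
Then every coefficient of the output of Algorithm~\ref{a:normal} is a
quotient of two integers of absolute value at most $C^N$.
\end{proposition}

\begin{proof}
These coefficients are the $c_m$.  By Cramer's rule each is a quotient
of determinants of $N\times N$ integer matrices whose columns have
length at most $C$.  By Hadamard's inequality, the absolute value of a
determinant is at most the product of the lengths of its columns.
\end{proof}

\section{Implementation Issues}
\label{s:implementation}

Since $N$ can be large, one may wish to skip some divisions, or to
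divide one term at a time.  We show that the two methods used for this
in~\cite{CM} fit the argument above.  We make no claim about running
times in practice.

\subsection{Buchberger's criteria}

Call a pair $g,g'$ in the final set $\G$ \emph{settled} if $(*)$ holds
whenever $p$ is a multiple of $g$ and $q$ is a multiple of $g'$.  The
proof of Theorem~\ref{t:main}(2) shows that treated pairs are settled,
and uses nothing else about them.  A pair may therefore be skipped in
either of the following cases.

First, suppose that $\lm(g)$ and $\lm(g')$ are coprime.  Then
\[
S(g,g')=(g-\lt(g))\,g'-(g'-\lt(g'))\,g
\]
is a sum of multiples that are $>\lt(g)\lt(g')$.  Multiplying by the
term $\lt(p)/(\lt(g)\lt(g'))$ shows that the pair is settled.

Second, suppose that $\lm(g'')$ divides $\lcm(\lm(g),\lm(g'))$ for some
$g''\in\G$, and that the pairs $g,g''$ and $g'',g'$ are already known to
be settled.  There is a multiple $p''$ of $g''$ with $\lt(p'')=\lt(p)$,
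and $p-q=(p-p'')+(p''-q)$.  So the pair $g,g'$ is settled too.

\subsection{The tangent cone algorithm}

Theorem~\ref{t:main}(2) allows any normal form, including the one
computed by \cite[Algorithm 2.4]{CM}.  Although we have not needed that
procedure, we record a condensed form of Chan and Maclagan's argument
for it.

The procedure starts from $q_0=f \in S_d$ and $T=\G$, and runs until
$q_j=0$.  If no leading monomial of an element of $T$ divides
$\lm(q_j)$, it adds $q_j$ to $T$ and moves $\lt(q_j)$ to the remainder,
so $q_{j+1}=q_j-\lt(q_j)$.  Otherwise it picks $g\in T$ and a term
$\tau$ with $\lt(\tau g)=\lt(q_j)$ and with
$E=|\supp(g)\setminus\supp(q_j)|$ least, and adds $q_j$ to $T$ if $E>0$.
It then sets $q_{j+1}=q_j-\tau g$ if $g\in\G$, and
$q_{j+1}=(q_j-\tau q_k)/(1-\tau)$ if $g$ is an earlier $q_k$.

Let $V \subseteq S_d$ be the set of sums of multiples $\geq f$ and of
terms $\geq f$ with monomial outside $M_d$.  It is a module over the
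valuation ring.  By induction, the $q_j$ increase strictly and
$f-q_j\in V$.  For the first two kinds of step this follows from (c).
For the third, $q_j>q_k$ forces $\tau$ to be a scalar of positive
valuation.  Hence $\val(1-\tau)=0$, so $q_{j+1}>q_j$ by (a) and (c), and
\[
f-q_{j+1}=\frac{(f-q_j)-\tau(f-q_k)}{1-\tau}\in V.
\]
When $q_j=0$, the resulting expression of $f$ as an element of $V$ is
one required by Theorem~\ref{t:main}(1).  For termination, a step with
$E>0$ adds to $T$ a polynomial of degree $d$ whose pair
$(\supp(q_j),\lm(q_j))$ did not yet occur in $T$.  There are thus
finitely many such steps, and every other step shrinks the support of
$q_j$.

\end{document}
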